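\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[UKenglish]{babel}
\usepackage{a4wide}
\usepackage{hyperref}

\DeclareMathOperator{\PCSP}{PCSP}
\newcommand{\LO}{\mathbf{LO}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\NP}{\textsf{NP}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Short proofs for linearly ordered colourings of hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a linearly ordered (LO) colouring of a hypergraph, the largest colour on each edge occurs there only once. Nakajima and \v{Z}ivn\'y proved an algorithmic result and a hardness result on approximating such colourings. We give short proofs of both, in stronger forms.

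First, an LO $2$-colourable $3$-uniform hypergraph on $n$ vertices can be LO coloured with $\lfloor\log_2 n\rfloor+2$ colours in deterministic polynomial time. The algorithm takes one solution of a linear system modulo a power of two, and colours each vertex by the number of times $2$ divides its value. A logarithmic bound was already known; the contribution here is the proof.

Second, finding an LO $k$-colouring of an LO $\ell$-colourable $r$-uniform hypergraph is \NP-hard for $2\leq\ell\leq k$ and $r\geq k-\ell+4$. Our argument examines a single partition into five sets, and also covers every $r\geq5$.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Approximate graph colouring~\cite{GJ76} asks for a colouring with few colours of a graph that is known to be $3$-colourable. Its \NP-hardness for every constant number of colours was open for decades, and follows from the recently announced proof of the $4$-to-$1$ conjecture~\cite{FMW26,GS20}. For non-monochromatic colourings of hypergraphs, the analogous hardness is a theorem of Dinur, Regev, and Smyth~\cite{DRS05}.

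Barto, Battistelli, and Berg~\cite{BBB21} considered a stricter kind of hypergraph colouring. In a \emph{linearly ordered} (LO) colouring, also called a unique-maximum colouring~\cite{CKP13}, the colours are integers and each edge must have a unique maximum. Nakajima and \v{Z}ivn\'y~\cite{NZ} proved two theorems about it. The first is that an LO $2$-colourable $3$-uniform hypergraph on $n$ vertices can be LO coloured in polynomial time with $O(\sqrt[3]{n\log\log n/\log n})$ colours. The second is that it is \NP-hard to find an LO $k$-colouring of an LO $\ell$-colourable $r$-uniform hypergraph if $2\leq\ell\leq k$ and $r\geq k-\ell+4$.

\paragraph{Contributions}
We give a simpler proof of each theorem.

First, we find an LO colouring with $\lfloor\log_2 n\rfloor+2$ colours. If three non-zero numbers sum to zero, then exactly one of them is divisible by a higher power of $2$ than the others. So it is enough to label the vertices with non-zero residues modulo $2^k$ that sum to zero on each edge. A union bound shows that a random solution of these equations can serve. There is no preprocessing and no recursion.

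Second, we prove hardness in the above range, and also for all $2\leq\ell\leq k$ when $r\geq5$. As far as we know, the cases with $\ell=2$ and $5\leq r\leq k+1$ are new. We use the same general hardness criterion as earlier proofs, and verify it in a few lines from Lov\'asz's theorem on Kneser graphs. A variant of the argument avoids Lov\'asz's theorem in the range of~\cite{NZ}, and also recovers their comparison of polymorphism minions.

\paragraph{Related work}
The bound of~\cite{NZ} was improved to $\widetilde O(n^{1/5})$ by Louis, Newman, and Ray~\cite{LNR24}, to $\log_2 n$ by H{\aa}stad, Martinsson, Nakajima, and \v{Z}ivn\'y~\cite{HMNZ}, and to $0.999\log_2 n$ by Bedert, Nakajima, Okrasa, and \v{Z}ivn\'y~\cite{BNOZ25}. We do not improve on the last two bounds. The simplest earlier proofs that we know are the two in~\cite{HMNZ}, from which we take the idea of using a random solution of the edge equations. One works modulo $2$. It first eliminates forced variables, which creates edges of size two, and then colours half of the remaining vertices per round, solving a new system each time. The other, building on~\cite{LNR24}, colours a rational solution by the signs and magnitudes of its coordinates. It needs linear programming, an anti-concentration estimate, and a Chernoff bound. Our proof is a $2$-adic counterpart of the latter that needs none of these three. Colouring numbers by their $p$-adic expansions is a classical device in Ramsey theory, going back to Rado~\cite{Rado33}.

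The hardness proof in~\cite{NZ} treats very large $r$ first, and then lowers $r$ through three families of minion homomorphisms. Nakajima, Verwimp, Wrochna, and \v{Z}ivn\'y~\cite{NVWZ25} proved hardness for $\ell\geq3$ and $r\geq4$ using Lov\'asz's theorem and families of ``avoiding sets'', which they strengthen one colour at a time. Their result does not cover $\ell=2$; ours does not cover $r=4$ with $\ell<k$. We borrow from both papers. Our choice of coordinates is that of~\cite{NZ} with singletons replaced by small sets, and our use of Kneser graphs follows~\cite{DRS05,BBB21,NVWZ25}. For $r=3$, Krokhin and Vagnozzi~\cite{KV26} proved hardness for $(\ell,k)=(2,3)$, and Banakh, Barsukov, and Nakajima~\cite{BBN26} obtained most cases under the Rich $2$-to-$1$ Conjecture.

\section{Preliminaries}
\label{sec:prelims}

We write $[k]=\{1,\ldots,k\}$. An \emph{$r$-uniform hypergraph} consists of a finite set $V$ of vertices and a set $E\subseteq V^r$ of edges. As in~\cite{NZ}, a vertex may be repeated within an edge. An \emph{LO $k$-colouring} is a map $c:V\to[k]$ such that, for every $(v_1,\ldots,v_r)\in E$, the maximum of $c(v_1),\ldots,c(v_r)$ is attained in exactly one position.

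\paragraph{Promise CSPs}
Let $\LO_k^r$ be the structure on $[k]$ whose only relation consists of the $r$-tuples with a unique maximum. For $\ell\leq k$, the promise constraint satisfaction problem $\PCSP(\LO_\ell^r,\LO_k^r)$ is to distinguish LO $\ell$-colourable $r$-uniform hypergraphs from those that are not LO $k$-colourable. Hardness of this problem implies hardness of finding an LO $k$-colouring under the same promise.

\paragraph{Results}
The algorithm is Theorem~\ref{thm:algo} in Section~\ref{sec:alg}. Section~\ref{sec:algebra} states the hardness criterion, which we apply in Section~\ref{sec:source} to prove Theorem~\ref{thm:hard}. Neither theorem depends on Section~\ref{sec:minions}, which contains the variant without topology and the result on minions, Theorem~\ref{thm:minions}.

\section{Algorithmic results}
\label{sec:alg}

The following theorem implies the algorithmic result of~\cite{NZ}.

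\begin{theorem}\label{thm:algo}
Given an LO $2$-colourable $3$-uniform hypergraph on $n$ vertices, one can find an LO $(\lfloor\log_2 n\rfloor+2)$-colouring in deterministic polynomial time.
\end{theorem}

Let $(V,E)$ be the input. Put $k=\lfloor\log_2 n\rfloor+2$ and $q=2^k$, so that $2n<q\leq4n$. Consider the group
\[
G=\{x\in\Z_q^V \mid x_u+x_v+x_w=0\text{ for all }(u,v,w)\in E\}.
\]
For non-zero $a\in\Z_q$, let $\nu(a)\in\{0,\ldots,k-1\}$ be the largest $i$ such that $2^i$ divides $a$.

\begin{lemma}\label{lem:valuation}
If $x\in G$ has no zero coordinate, then $v\mapsto\nu(x_v)+1$ is an LO $k$-colouring.
\end{lemma}
\begin{proof}
Let $i$ be the least of $\nu(x_u),\nu(x_v),\nu(x_w)$ for an edge $(u,v,w)$. Modulo $2^{i+1}$, which divides $q$, each of $x_u,x_v,x_w$ is $0$ or $2^i$, and their sum is $0$. Hence $i$ occurs exactly twice, and the third value is larger.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:algo}]
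Compute generators $g^1,\ldots,g^n$ of $G$ by Gaussian elimination.\footnote{In detail, start with the unit vectors and impose the equations $\lambda(x)=0$ one at a time. If $\lambda$ vanishes on all current generators, do nothing. Otherwise renumber them so that $\lambda(g^1)\neq0$ and $i=\nu(\lambda(g^1))$ is least possible. Then $\lambda(g^1)$ divides every $\lambda(g^j)$ in $\Z_q$, so by subtracting multiples of $g^1$ we can make $\lambda(g^j)=0$ for all $j>1$. Now $\lambda(\sum_j t_jg^j)=0$ if and only if $2^{k-i}$ divides $t_1$, so replace $g^1$ by $2^{k-i}g^1$.}
Let $x=\sum_j t_jg^j$, where $t_1,\ldots,t_n\in\Z_q$ are independent and uniform. Each $x_v$ is then uniform on the subgroup $G_v=\{y_v\mid y\in G\}$ of $\Z_q$.

Take any LO $2$-colouring and replace the colour $2$ by $-2$. Since $1+1-2=0$, the result belongs to $G$. Thus $G_v$ contains $1$ or $-2$, and so $|G_v|\geq q/2>n$. The expected number of zero coordinates of $x$ is therefore less than $1$.

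To remove the randomness, fix $t_1,\ldots,t_n$ in turn, each time trying all $q$ values and keeping one that minimises the conditional expectation of this number. The expectations are easy to compute. Once $t_1,\ldots,t_j$ are fixed, $x_v$ is uniform on $s+d\Z_q$, where $s=\sum_{i\leq j}t_ig^i_v$ and $d=\gcd(q,g^{j+1}_v,\ldots,g^n_v)$. So it is zero with probability $d/q$ if $d$ divides $s$, and with probability $0$ otherwise. The expectation never increases, so the final $x$ has no zero coordinate, and Lemma~\ref{lem:valuation} applies.
\end{proof}

\section{Algebraic theory of promise CSPs}
\label{sec:algebra}

We need only a little of the theory from~\cite{BBKO21}. An $n$-ary \emph{polymorphism} from $\LO_2^r$ to $\LO_k^r$ is a map $f:[2]^n\to[k]$ that yields a tuple with a unique maximum when applied to the rows of any $r\times n$ matrix with exactly one $2$ in each column. Let $\M_k^r$ be the set of these polymorphisms, of all arities.

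Following~\cite{BBB21,NZ}, we identify a row with the set of positions of its $2$s, and call $f(S)$ the \emph{colour} of $S\subseteq[n]$. The rows of a matrix as above then form a partition of $[n]$. Throughout, a partition is a list of parts, and any number of the parts may be empty. Call a partition \emph{tied} if the largest colour among its parts occurs at least twice. Thus
\begin{center}
$f\in\M_k^r$ if and only if no partition of $[n]$ into $r$ parts is tied.
\end{center}

The \emph{minor} of $f$ given by $\pi:[n]\to[m]$ is the $m$-ary polymorphism $f_\pi(S)=f(\pi^{-1}(S))$. A \emph{chain of minors} is a sequence $f_0,\ldots,f_t$ of polymorphisms, together with maps that exhibit each as a minor of the previous one. For $i<j$, composing these maps gives $\pi_{i,j}$ with $f_j=(f_i)_{\pi_{i,j}}$. The following criterion of Brandts, Wrochna, and \v{Z}ivn\'y holds for all finite templates; we state it for ours. Barto and Kozik~\cite{BK22} proved it without the PCP theorem.

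\begin{theorem}[{\cite{BWZ21}}]\label{thm:chain}
Let $b$ and $t$ be constants. Suppose that every $f\in\M_k^r$ is assigned a set $I(f)$ of at most $b$ of its coordinates, and that every chain of minors $f_0,\ldots,f_t$ has $i<j$ with $\pi_{i,j}(I(f_i))\cap I(f_j)\neq\emptyset$. Then $\PCSP(\LO_2^r,\LO_k^r)$ is \NP-hard.
\end{theorem}

\section{Hardness results}
\label{sec:hardness}

We now prove the hardness result of~\cite{NZ}, with a wider range of parameters.

\begin{theorem}\label{thm:hard}
Let $2\leq\ell\leq k$. Then $\PCSP(\LO_\ell^r,\LO_k^r)$ is \NP-hard if $r\geq5$, and also if $r=4$ and $\ell=k$. In particular, it is \NP-hard whenever $r\geq k-\ell+4$.
\end{theorem}

\subsection{Source of hardness}
\label{sec:source}

Let $c_b(f)$ be the largest colour that $f$ gives to a set of size at most $b$. Say that $f$ is \emph{$b$-intersecting} if $A\cap B\neq\emptyset$ whenever $f(A)=f(B)=c_b(f)$. Here $A$ and $B$ may have any size, and may be equal.

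\begin{proposition}\label{prop:criterion}
If, for some constant $b$, every $f\in\M_k^r$ is $b$-intersecting, then $\PCSP(\LO_2^r,\LO_k^r)$ is \NP-hard.
\end{proposition}
\begin{proof}
Let $I(f)$ be any set of size at most $b$ and colour $c_b(f)$. A chain $f_0,\ldots,f_k$ has $i<j$ with $c_b(f_i)=c_b(f_j)$. Then $f_i$ gives the colour $c_b(f_i)$ to both $I(f_i)$ and $\pi_{i,j}^{-1}(I(f_j))$, so these sets intersect. Theorem~\ref{thm:chain} applies.
\end{proof}

To verify the hypothesis we use the chromatic number of Kneser graphs.

\begin{theorem}[Lov\'asz~\cite{Lovasz78}]\label{thm:kneser}
Let $1\leq h\leq m/2$. If the $h$-element subsets of an $m$-element set are coloured with at most $m-2h+1$ colours, then two disjoint subsets have the same colour.
\end{theorem}

\begin{lemma}\label{lem:five}
If $r\geq5$ and $k\geq2$, then every $f\in\M_k^r$ is $k$-intersecting.
\end{lemma}
\begin{proof}
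Suppose that $A,B\subseteq[n]$ are disjoint and have colour $c_k(f)$. The rest $R=[n]\setminus(A\cup B)$ has a partition $P,Q,X$ with $f(P)=f(Q)$ and $|X|\leq k$. Indeed, if $|R|\leq k$, take $P=Q=\emptyset$. Otherwise choose $h\geq1$ with $|R|-2h\in\{k-1,k\}$, and take $P$ and $Q$ of size $h$ from Theorem~\ref{thm:kneser}.

Now consider the partition
\[
A,\ B,\ P,\ Q,\ X,\ \underbrace{\emptyset,\ldots,\emptyset}_{r-5}.
\]
Both $X$ and $\emptyset$ have colour at most $c_k(f)$. So the largest colour is attained by both $A$ and $B$, or by both $P$ and $Q$. The partition is tied, a contradiction.
\end{proof}

For the remaining case $r=4$ we use a gadget that also underlies a reduction in~\cite{NZ}.

\begin{lemma}\label{lem:shift}
For $r\geq3$, $\PCSP(\LO_\ell^r,\LO_k^r)$ reduces in polynomial time to $\PCSP(\LO_{\ell+1}^r,\LO_{k+1}^r)$.
\end{lemma}
\begin{proof}
For each vertex $v$, add a new vertex $v'$ and the edge $(v,\ldots,v,v')$. This edge says exactly that $v'$ has a larger colour than $v$. So, for every $j$, the new hypergraph is LO $(j+1)$-colourable if and only if the old one is LO $j$-colourable.
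\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
For $r\geq5$, Proposition~\ref{prop:criterion} and Lemma~\ref{lem:five} give the case $\ell=2$. Larger $\ell$ follow, since an LO $2$-colouring is an LO $\ell$-colouring. For $r=4$, the case $\ell=k=2$ is monotone $1$-in-$4$ SAT, which is \NP-hard~\cite{Schaefer78}, and Lemma~\ref{lem:shift} gives all $\ell=k$.
\end{proof}

\subsection{Minion homomorphisms}
\label{sec:minions}

When $r\geq k+2$, we can take $b=1$ and avoid topology. This also yields the remaining theorem of~\cite{NZ}, on \emph{minion homomorphisms}. These are the arity-preserving maps $\xi$ between sets of polymorphisms that satisfy $\xi(f_\pi)=\xi(f)_\pi$; inclusions are examples.

\begin{theorem}\label{thm:minions}
Let $k\geq3$. If $r\geq k+2$, then $\M_k^r\subseteq\M_k^s$ for every $s\geq2$; in particular, $\M_k^{k+2}=\M_k^{k+3}=\cdots$. If $2\leq r<k+2$, then there is no minion homomorphism from $\M_k^r$ to $\M_k^{k+2}$.
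\end{theorem}

We need only the elementary case $h=2$ of Theorem~\ref{thm:kneser}. Its proof below, and the merging step that follows it, are as in~\cite{NZ}. The saving comes from treating $\emptyset$ together with the singletons, which removes the need to pass between odd and even $r$.

\begin{lemma}\label{lem:pairs}
If the pairs from a set of size at least $t+3$ are coloured with $t$ colours, then two disjoint pairs have the same colour.
\end{lemma}
\begin{proof}
Take a counterexample with $t$ least; clearly $t\geq1$. The pairs of each colour meet one another, so they have a common point or form a triangle. Deleting a common point would give a counterexample with $t-1$ colours. Hence there are just $3t<\binom{t+3}{2}$ pairs, a contradiction.
\end{proof}

\begin{lemma}\label{lem:one}
If $k\geq2$ and $r\geq k+2$, then every $f\in\M_k^r$ is $1$-intersecting.
\end{lemma}
\begin{proof}
Suppose that two disjoint sets have colour $c_1(f)$. Adding the remaining singletons and enough empty parts gives a tied partition into $s\geq r$ parts, with $s\equiv r\pmod 2$. It suffices to show that, for $s\geq k+4$, any tied partition into $s$ parts yields one into $s-2$ parts, as we then reach $r$ parts.

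Let the largest colour $c$ of the partition be attained by parts $A$ and $B$. Label each pair of parts $C,D$ with $\max(c,f(C\cup D))$. If $c\geq2$, there are at most $k-1$ labels, and we apply Lemma~\ref{lem:pairs} to the $s-2\geq k+2$ parts other than $A$ and $B$. If $c=1$, we apply it to all $s$ parts. Either way we get two disjoint pairs with the same label $d$, and we merge each pair into one part. The result is tied: by the two new parts if $d>c$, by $A$ and $B$ if $d=c\geq2$, and by all parts if $d=c=1$.
\end{proof}

\begin{remark}
Proposition~\ref{prop:criterion} and Lemma~\ref{lem:one} give hardness for $\ell=2$ and $r\geq k+2$, and Lemma~\ref{lem:shift} extends it to $r\geq k-\ell+4$. So the whole range of~\cite{NZ} follows from Theorem~\ref{thm:chain} by elementary means.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:minions}]
Let $r\geq k+2$, let $f\in\M_k^r$ be $n$-ary, and let $A_1,\ldots,A_s$ be a partition of $[n]$. The map sending the elements of $A_i$ to $i$ gives a minor $g$ with $g(\{i\})=f(A_i)$. By Lemma~\ref{lem:one}, exactly one singleton has colour $c_1(g)$, as the empty set cannot have it. So the partition is not tied, and $f\in\M_k^s$.

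Now let $2\leq r<k+2$. It suffices to find $f\in\M_k^r$, of arity $n\geq2$, that is constant on the singletons and constant on their complements. Indeed, let $\pi_i:[n]\to[2]$ send $i$ to $2$ and everything else to $1$. The minors $f_{\pi_i}$ all coincide, so for a minion homomorphism $\xi$ the colours $\xi(f)(\{i\})=\xi(f_{\pi_i})(\{2\})$ would all be equal. This contradicts $\M_k^{k+2}\subseteq\M_k^n$.

For $r=2$, take $n=3$, with $f(S)=2$ if $|S|\geq2$ and $f(S)=1$ otherwise. For $r\geq3$, we adapt an example from~\cite{NZ}. Take $n=r-1\leq k$, and call a set \emph{large} if it has at least two elements. Give singletons the colour $1$ and $\emptyset$ the colour $2$. Give a large set $S$ the colour $k$ if $|S|\geq n-1$, and $\max(S\cup\{3\})$ otherwise. If a partition into $n+1$ parts has no large part, then its only empty part has the largest colour. Otherwise the largest colour is on a large part. Two disjoint large sets have size at most $n-2$, have different maxima, and do not both lie in $[3]$, so their colours differ. Hence $f\in\M_k^r$.
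\end{proof}

\section{Conclusions}

Lemma~\ref{lem:five} uses five parts, and we do not know how to manage with fewer. Thus, for $\ell=2$ and arbitrary constant $k$, only the uniformities $3$ and $4$ are left open. By Theorem~\ref{thm:minions}, the new cases $5\leq r\leq k+1$ could not have been obtained from larger uniformities, with the same $k$, through minion homomorphisms.

On the algorithmic side, the logarithm in Theorem~\ref{thm:algo} comes from a union bound over the vertices. Can an LO $2$-colourable $3$-uniform hypergraph be LO coloured efficiently with $o(\log n)$ colours?

\end{document}
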